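\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\rr{{\bf R}}
\def\qq{{\bf Q}}
\def\res{{\upharpoonright}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\om{\omega}
\def\su{\subseteq}
\def\se{\setminus}
\def\pf{\par\noindent{\bf Proof.\ \ }}
\def\qed{\nopagebreak\par\noindent$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\bf\Large Borel measurability of functions with approximately continuous
vertical sections and Borel horizontal sections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
A measurable function $g:\rr\to\rr$ is called approximately continuous when
each $y$ is a density point of $\{t:|g(t)-g(y)|<\epsilon\}$ for every
$\epsilon>0$. By a theorem of Denjoy such a function, if bounded, is everywhere
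the derivative of its indefinite integral (see Bruckner \cite{bru}). The
vertical sections of $f:\rr^2\to\rr$ are the functions $f_x=f(x,\cdot)$, and
its horizontal sections are the functions $f^y=f(\cdot,y)$. We call $f$
{\em admissible} if all its vertical sections are approximately continuous.

Lebesgue showed that $f$ is Baire $\al+1$ when its vertical sections are
continuous and its horizontal sections are Baire $\al$. Whether this remains
true for admissible $f$ depends on set theory. Davies \cite{dav} obtained
Baire class 2 for separately approximately continuous functions. On the other
hand, Davies and Draveck\'y \cite{dd} used CH to build a nonmeasurable
admissible function with measurable horizontal sections.

The strongest results we know of are those of Laczkovich and Miller \cite{lm}.
They extended Lebesgue's theorem to admissible functions in ZFC for $\al=1$,
and for all $\al<\om_1$ assuming a real-valued measurable cardinal. They showed
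that in the random real model an admissible function with measurable
horizontal sections is measurable. They also found nonmeasurable admissible
functions with Baire 3 horizontal sections when $\om_1$ null sets cover the
line, and with Baire 2 horizontal sections when these null sets are closed.

We remove the large cardinal, and we also dispense with a common bound on the
classes of the sections. Consider the following statement.
\begin{description}
\item[(E)] For each countable family of subsets of $\rr$, Lebesgue measure
$\la$ extends to a countably additive measure whose domain contains the family.
\end{description}
Carlson \cite{car} proved that (E) holds in the random real model, that is,
after forcing with the measure algebra of $2^{\om_2}$ over a model of CH (see
also Fremlin \cite{fre5}, 552N). Our results are as follows.

\begin{theorem}\label{t1}
Assume {\rm (E)}; for example, work in the random real model. Then the
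following hold for every admissible $f:\rr^2\to\rr$.
\begin{description}
\item[{\rm (i)}] If almost every $f^y$ is Borel, then $f$ is Borel.
\item[{\rm (ii)}] If $\al<\om_1$ and almost every $f^y$ is Baire $\al$, then
$f$ is Baire $\al+1$.
\item[{\rm (iii)}] If almost every $f^y$ is measurable, then $f$ is measurable.
\end{description}
\end{theorem}

\begin{theorem}\label{t2}
After a finite support iteration of random forcing of length $\om_2$ over a
model of CH, statements {\rm (i)} and {\rm (ii)} hold for every admissible
function, while {\rm (iii)} fails for some admissible function.
\end{theorem}

\begin{theorem}\label{t3}
If ZFC is consistent, then so is ZFC together with Martin's Axiom,
$2^\om=\om_2$, and the existence of a nonmeasurable admissible function all of
whose horizontal sections are Baire 2.
\end{theorem}

{\bf Remarks.} It is noted in \cite{lm} that the proof given there needs an
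extension of $\la$ to continuum many sets, a hypothesis with the consistency
strength of a weakly compact cardinal. By Theorem \ref{t1} the conclusion is
consistent relative to ZFC alone. Theorem \ref{t2} shows that it is possible
even where (E) and the measurable version both fail. Theorem \ref{t3} gives a
counterexample in a model where $\om_1$ null sets do not cover the line, so
that the constructions of \cite{lm} are unavailable. Its class 2 is the least
possible, by the ZFC theorem of \cite{lm}.

The plan of integrating in $y$ and then differentiating is taken from
\cite{lm}. Fubini theorems for nonmeasurable functions, in random extensions or
from measure extension axioms, are due to Friedman \cite{fri}, Fremlin
\cite{fre} and Zakrzewski \cite{zak}; see also Farah and Magidor \cite{fm},
Theorem 3.1. Part (iii) is a result of that kind, and we include it only to
show that one hypothesis covers both positive consistency results of \cite{lm}.
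Parts (i) and (ii) differ in that no exceptional values of $x$ can be allowed.

Theorem \ref{t2} combines reflection with the definability of forcing. This
method was used by Kunen and Miller \cite{km}, by Larson, Neeman and Shelah
\cite{lns} for random extensions, and in an argument of Hou for Cohen
extensions presented in \cite{hls}. The iteration in Theorem \ref{t3} is
modelled on the generic constructions of $\om_2$-chains and gaps by Laver
\cite{lav} and Kunen (see \cite{bau}). Standard facts about random forcing and
finite support iterations can be found in \cite{bj}.

\bigskip
\noindent{\bf Proof of Theorem \ref{t1}.}
For $\al\ge1$, a real function on a Polish space is Baire $\al$ if and only if
preimages of open sets are ${\bf\Sigma}^0_{\al+1}$ (Kechris \cite{kec}, 24.3
and 24.10). So, after composing with a homeomorphism of $\rr$ onto $(0,1)$, we
may assume that $0<f<1$. Put
$$F(x,y)=\int_0^y f(x,t)\,dt .$$
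Denjoy's theorem gives, at every point of the plane,
\begin{equation}\label{diff}
f(x,y)=\lim_{n\to\infty}n\bigl(F(x,y+1/n)-F(x,y)\bigr).
\end{equation}
Note that $F$ does not change if $f$ is replaced by $0$ on a null set of
horizontal lines. The next two lemmas are theorems of ZFC.

\begin{lemma}\label{class}
If $f$ is admissible and Borel, and almost every $f^y$ is Baire $\al$, then $f$
is Baire $\al+1$.
\end{lemma}

\pf Replacing $f$ by $0$ on a Borel null set of horizontal lines, we get a
Borel function $g$ such that every $g^y$ is Baire $\al$. By (\ref{diff}) it is
enough to show that $F(x,y)=\int_0^y g(x,t)\,dt$ is Baire $\al$. For $\al=0$
this follows by dominated convergence.

For $\al\ge1$ we use the following theorem of Louveau \cite{lou}. If all
horizontal sections of a Borel set $B\su\rr^2$ are ${\bf\Sigma}^0_\xi$, then
there is a finer Polish topology $\tau$ on $\rr$, with the same Borel sets, such
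that $B$ is ${\bf\Sigma}^0_\xi$ in $\rr\times(\rr,\tau)$. Apply this with
$\xi=\al+1$ to the sets $\{g<q\}$ and $\{g>q\}$ for $q\in\qq$. The countably
many topologies obtained generate a single Polish topology $\tau$ with the same
Borel sets (\cite{kec}, 13.3), and $g$ is Baire $\al$ on $\rr\times(\rr,\tau)$.

Now if $h:\rr\times(\rr,\tau)\to[0,1]$ is Baire $\be$, then
$\int_0^y h(x,t)\,dt$ is Baire $\be$ on the ordinary plane. This follows by
induction on $\be$, using dominated convergence both for $\be=0$ and in the
inductive step. Take $h=g$.
\qed

\begin{lemma}\label{red}
The following statement implies {\rm (i)} and {\rm (ii)} for all admissible
functions.
\begin{description}
\item[{\rm (I)}] Whenever $g:\rr\times[0,1]\to[0,1]$ has measurable vertical
sections and Borel horizontal sections, the function
$x\mapsto\int_0^1g(x,y)\,dy$ is Borel.
\end{description}
\end{lemma}

\pf Suppose almost every $f^y$ is Borel. Replace the exceptional sections by
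$0$ and apply (I) after a linear change of variable. This shows that every
$F^y$ is Borel. Since every $F_x$ is continuous, $F$ is Borel, and so is $f$ by
(\ref{diff}). This proves (i), and (ii) follows by Lemma \ref{class}.
\qed

Assume now (E). Applying it to the preimages of rational intervals, we can
make any two functions from $\rr$ to $\rr$ measurable for some complete
extension $\mu$ of $\la$. Using universal Borel sets, fix for each $\al<\om_1$
a Borel function $U_\al:\rr^2\to[0,1]$ such that every Baire $\al$ function
from $\rr$ to $[0,1]$ has the form $U_\al(\cdot,c)$. By a theorem of Hausdorff
(see \cite{lns}) there is an injection $e:\om_1\to\rr$ whose range is null for
every continuous finite Borel measure.

To prove (I), let $g$ be given, and choose $\rho(y)<\om_1$ and $c(y)\in\rr$ with
$$g(x,y)=U_{\rho(y)}(x,c(y))\qquad(x\in\rr,\ y\in[0,1]).$$
Let $\mu$ be an extension of Lebesgue measure on $[0,1]$, with domain $\Sigma$,
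for which $c$ and $e\circ\rho$ are measurable. Let $\nu$ be the image of $\mu$
under $e\circ\rho$. Some Borel set containing the range of $e$ is null for the
continuous part of $\nu$, and its complement is $\nu$-null. Hence $\nu$ is
purely atomic. It follows that $\rho$ takes only countably many values on some
$Y\in\Sigma$ with $\mu(Y)=1$.

Each set $\{y:\rho(y)=\al\}$ is in $\Sigma$. So the restriction of $g$ to
$\rr\times Y$ is measurable for the product of the Borel $\sigma$-algebra and
$\Sigma$. Consequently $x\mapsto\int_Yg_x\,d\mu$ is Borel. For every $x$ this
integral equals $\int_0^1g_x\,d\la$, because $g_x$ is Lebesgue measurable. This
proves (I), and with it (i) and (ii).

For (iii), replace the nonmeasurable horizontal sections by $0$. Choose $c(y)$
and $d(y)$ so that $U_2(\cdot,d(y))$ is the characteristic function of a null
$G_\de$ set outside which $f^y=U_2(\cdot,c(y))$. Let $\mu$ extend $\la$ and make
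$c$ and $d$ measurable. By Fubini's theorem for $\la\times\mu$, there is a
Borel null set $N$ such that for $x\notin N$ we have $U_2(x,d(t))=0$ for
$\mu$-almost every $t$. Thus
$$F(x,y)=\int_0^yU_2(x,c(t))\,d\mu(t)\qquad(x\notin N,\ y\in\rr).$$
The right side is Borel in $x$ and continuous in $y$. By (\ref{diff}), the
original function $f$ is Borel outside the null set $N\times\rr$.
\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{t2}.}
Let $M$ be the ground model and let $\langle P_\de:\de\le\om_2\rangle$ be the
iteration, each step of which adds a random element of $[0,1]$. Write $H_\de$
for the generic filter on $P_\de$, and $M_\de=M[H_\de]$. For $\be\le\de$ let
$$P_{\be\de}=\{p\in P_\de:p\res\be\in H_\be\}.$$
This forcing leads from $M_\be$ to $M_\de$, and we denote its forcing relation
by $\Vdash_{\be\de}$. Borel sets and functions are reinterpreted in extensions
through their codes.

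\begin{lemma}\label{def}
Let $\be\le\de\le\om_2$ and let $\dot B$ be a $P_\de$-name for a Borel subset
of $\rr$. For every generic $H_\be$ and every $p\in P_{\be\de}$, it is true in
$M_\be$ that
$$\{x\in\rr:p\Vdash_{\be\de}x\in\dot B\}$$
is a Borel set.
\end{lemma}

\pf We use induction on $\de$, for all $\be$ simultaneously. The case $\be=\de$
is trivial, so let $\be<\de$. The countable chain condition bounds the Borel
rank of $\dot B$. Hence there are a Borel set $U\su\rr\times2^\om$ in $M$ and a
$P_\de$-name $\dot z$ such that $\dot B$ is forced to equal
$\{x:(x,\dot z)\in U\}$.

Suppose $\de=\ga+1$, and first let $\be=\ga$. In $M_\ga$ the name $\dot z$ is
represented by a Borel function $\theta$ of the random real. Then $p$ forces
$x\in\dot B$ exactly when
$$\la(\{y\in p(\ga):(x,\theta(y))\notin U\})=0.$$
The set $C$ of such $x$ is Borel (\cite{kec}, 17.25). Let $\dot C$ be a
$P_\ga$-name for it, taken to be empty when $p\res\ga\notin H_\ga$. If
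$\be<\ga$ and $x\in M_\be$, then
$$p\Vdash_{\be\de}x\in\dot B\quad\Longleftrightarrow\quad
p\res\ga\Vdash_{\be\ga}x\in\dot C,$$
and the induction hypothesis applies.

If $\de$ has uncountable cofinality, then there is $\ga$ with $\be\le\ga<\de$
such that $p\in P_\ga$ and $\dot z$ is equivalent to a $P_\ga$-name. The result
follows from the induction hypothesis and the absoluteness of membership in $U$.

Finally, suppose $\de$ has cofinality $\om$. Keep $\dot z$ fixed. In $M$, let
$\cal U$ be the family of Borel sets $U$ for which the conclusion holds for all
$\be<\de$ and all $p$. It contains every product of a rational interval and a
clopen set, and it is closed under countable intersections. So it is enough to
show that it is closed under complements.

Let $U\in\cal U$, $\be<\de$ and $p\in P_{\be\de}$. Choose in $M$ an increasing
sequence $\de_n$ with limit $\de$ such that $\be\le\de_0$ and
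$p\in P_{\de_0}$. Since $U\in\cal U$, the set
$$C_n=\{x\in\rr\cap M_{\de_n}:\ 1\Vdash_{\de_n\de}(x,\dot z)\in U\}$$
is forced to be Borel in $M_{\de_n}$. We claim that for $x\in M_\be$,
\begin{equation}\label{neg}
p\Vdash_{\be\de}(x,\dot z)\notin U\quad\Longleftrightarrow\quad
p\Vdash_{\be\de_n}x\notin\dot C_n\ \mbox{ for all }n.
\end{equation}
Indeed, an extension of $p$ in $P_{\be\de_n}$ which forces $x\in\dot C_n$ also
forces $(x,\dot z)\in U$. Conversely, an extension of $p$ in $P_{\be\de}$ which
forces $(x,\dot z)\in U$ has finite support. It therefore belongs to some
$P_{\be\de_n}$, and there it forces $x\in\dot C_n$. By the induction hypothesis
for the ordinals $\de_n$, the right side of (\ref{neg}) defines a Borel set in
$M_\be$.
\qed

We now prove (I) in $M_{\om_2}$. Let $g$ be as in (I) and put
$G(x)=\int_0^1g(x,y)\,dy$. For each $x$ choose a real $c(x)$ coding a Borel
function $h_x:[0,1]\to[0,1]$ and a Borel null set $N_x$ outside which
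$g_x=h_x$. For each real $b$ coding a Borel function $G_b:\rr\to\rr$, let
$w(b)$ be a point at which $G_b$ and $G$ differ, if there is one. In all other
cases let $w(b)=0$. Choose names $\dot g,\dot c,\dot w$ for which all this is
forced by the trivial condition.

By CH and the countable chain condition, for each $\xi<\om_2$ there are at most
$\om_1$ nice $P_\xi$-names for reals. Also, every name for a real is equivalent
to a $P_\xi$-name for some $\xi<\om_2$. Closing off in $\om_1$ steps, we find
$\de<\om_2$ of cofinality $\om_1$ such that, for every $P_\de$-name $\sigma$
for a real, both $\dot c(\sigma)$ and $\dot w(\sigma)$ are equivalent to
$P_\de$-names. Fix $H_\de$. For $x\in M_\de$, the reals $c(x)$ and $w(x)$ then
belong to $M_\de$ and do not depend on how $H_\de$ is extended.

Let $r$ be the random real added at stage $\de$. The section $\dot g^r$ is
forced to be Borel. So by Lemma \ref{def} the function
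$$h(x)=\sup\bigl(\{0\}\cup\{q\in\qq:\ 1\Vdash_{\de+1,\om_2}\dot g(x,r)>q\}\bigr)$$
is Borel in $M_{\de+1}$. If $x\in M_\de$, then $r\notin N_x$. Thus the rest of
the iteration forces $\dot g(x,r)=h_x(r)$, and so $h(x)=h_x(r)$.

This argument applies to every $r$ random over $M_\de$. Hence there is a random
name in $M_\de$ for a Borel function $h:\rr\to[0,1]$ such that
$h(x)=h_x(\dot r)$ is forced for each $x\in M_\de$. Such a name is represented
as $\Phi(\cdot,\dot r)$ with $\Phi:\rr\times[0,1]\to[0,1]$ a Borel function in
$M_\de$, again by bounding the rank and using a universal function. Therefore,
for every $x\in M_\de$,
$$\Phi(x,y)=h_x(y)\quad\mbox{for almost every }y.$$
Let $b\in M_\de$ code the Borel function $x\mapsto\int_0^1\Phi(x,y)\,dy$. Since
integrals of Borel functions are absolute, $G_b(x)=G(x)$ for all $x\in M_\de$.
In particular this holds at $x=w(b)$. By the choice of $w$ we have $G=G_b$
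everywhere. This proves (I), and Lemma \ref{red} gives (i) and (ii).

The failure of (iii) comes from the usual CH construction. In $M_{\om_2}$ the
continuum is $\om_2$. Each set of at most $\om_1$ reals lies in some $M_\xi$
with $\xi<\om_2$, and so it is null, because $M_{\xi+\om}$ contains a Cohen
real over $M_\xi$. Let $\prec$ well-order $\rr$ in type $\om_2$. By Zahorski's
lemma (\cite{zah}; see \cite{bru}), every null $G_\de$ set is the zero set of
an approximately continuous function with values in $[0,1]$. So we can choose
an admissible $f\ge0$ such that each $f_x$ is positive almost everywhere and
vanishes on $\{y:y\preceq x\}$. Each $f^y$ vanishes outside the null set
$\{x:x\prec y\}$. By Fubini's theorem $f$ is not measurable.
\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{t3}.}
We first describe a combinatorial object which yields the function, and then
add such an object while forcing Martin's Axiom. Let $K(t)=|t|^{-1/2}$, with
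$K(0)=\infty$. The following lemma is classical; compare the averaging
inequality of Katznelson and Stromberg \cite{ks}.

\begin{lemma}\label{pot}
Let $u(y)=\sum_jc_jK(y-q_j)$, where $c_j>0$ and $\sum_jc_j<\infty$. Then
$1/(1+u)$ is approximately continuous and positive almost everywhere. Here
$1/\infty=0$.
\end{lemma}

\pf The integral of $K$ over an interval of length $2h$ is at most $4\sqrt h$.
Thus $u$ is locally integrable, and so finite almost everywhere. Treating the
cases $h\le|y-q|/2$ and $h>|y-q|/2$ separately, we also get
$$\frac1{2h}\int_{y-h}^{y+h}K(t-q)\,dt\le3K(y-q).$$
If $u(y)=\infty$, then $1/(1+u)$ is continuous at $y$, since $u$ is lower
semicontinuous. Suppose $u(y)<\infty$, and write $u=v+w$ with $v$ a finite
partial sum. Then $v$ is continuous at $y$, and hence
$$\limsup_{h\to0}\frac1{2h}\int_{y-h}^{y+h}|u(t)-u(y)|\,dt\le4w(y).$$
Since $w(y)$ can be made arbitrarily small, $y$ is a Lebesgue point of $u$, and
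therefore of $1/(1+u)$.
\qed

For $m\in\om$ let ${\cal S}_m$ be the countable family of finite sets $S$ of
pairs $(c,q)$ of rationals with $c>0$ and $\sum_{(c,q)\in S}c<2^{-m}$. Put
$$u_S(y)=\sum_{(c,q)\in S}cK(y-q).$$
Let $Z=\prod_m{\cal S}_m$, each factor being discrete, and for $z\in Z$ let
$$g_z(y)=\frac1{1+\sum_mu_{z(m)}(y)}.$$
Lemma \ref{pot} applies to every $g_z$. Moreover, $z\mapsto g_z(y)$ is upper
semicontinuous for each fixed $y$.

A {\em node of level $m$} is a pair $(\sigma,\tau)$ with $\sigma\in2^m$ and
$\tau\in\prod_{i\le m}{\cal S}_i$. For $x\in2^\om$ and $z\in Z$ write
$[x,z]_m$ for the node $(x\res m,z\res(m+1))$. A set $T$ of nodes of level $m$
is {\em $k$-thin} if $|T|\le2^{m-k}$ and distinct members of $T$ have distinct
first coordinates.

Let $L_m$ be the countable set of pairs $(T,S)$, where $T$ is a finite set of
nodes of level $m$ and $S\in{\cal S}_m$. Define $(T,S)\le(T',S')$ to mean that
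$$T\su T',\qquad S\su S',\qquad\mbox{and}\qquad
S\su\tau(m)\ \mbox{ for all }(\sigma,\tau)\in T'\se T.$$
This is a partial order with least element $(\emptyset,\emptyset)$.

\begin{lemma}\label{chain}
Let $\Lambda$ be a set of ordinals. Suppose that the sequences
$b_\xi\in\prod_mL_m$ $(\xi\in\Lambda)$, where $b_\xi(m)=(T_\xi(m),S_\xi(m))$,
have the following properties.
\begin{description}
\item[{\rm (a)}] If $\eta<\xi$, then $b_\eta(m)\le b_\xi(m)$ for all large $m$.
\item[{\rm (b)}] For all $\xi$ and $k$ there is $m\ge k$ such that $T_\xi(m)$
is $k$-thin.
\item[{\rm (c)}] For each $y\in\rr$ there is $\eta$ such that
$u_{S_\eta(m)}(y)\ge1$ for all $m$.
\item[{\rm (d)}] The set $N$ of those $x\in2^\om$ for which there are $z$ and
$\xi$ with $[x,z]_m\in T_\xi(m)$ for all large $m$ is not null.
\end{description}
Then there is a nonmeasurable admissible function with Baire 2 horizontal
sections.
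\end{lemma}

\pf Let
$$\Gamma_{\xi,n}=\{(x,z):[x,z]_m\in T_\xi(m)\mbox{ for all }m\ge n\},\qquad
\Gamma_\xi=\bigcup_n\Gamma_{\xi,n}.$$
Each $\Gamma_{\xi,n}$ is compact, because the sets $T_\xi(m)$ are finite. By
(b), $\Gamma_\xi$ is the graph of a function whose domain $N_\xi$ is null. By
(a), the sets $\Gamma_\xi$ increase with $\xi$. So their union is the graph of
a function $\varphi:N\to Z$. This function is continuous on the projection of
each $\Gamma_{\xi,n}$. Define $f:2^\om\times\rr\to[0,1]$ by
$$f(x,y)=\begin{cases}g_{\varphi(x)}(y)&\mbox{if }x\in N,\\
0&\mbox{otherwise.}\end{cases}$$
Every $f_x$ is approximately continuous.

Fix $y$ and take $\eta$ as in (c). We claim that $f^y$ vanishes outside
$N_\eta$. Let $x\in N\se N_\eta$ and $z=\varphi(x)$. Then
$(x,z)\in\Gamma_\xi\se\Gamma_\eta$ for some $\xi>\eta$. Hence for infinitely
many $m$ we have both $[x,z]_m\in T_\xi(m)\se T_\eta(m)$ and
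$b_\eta(m)\le b_\xi(m)$. For these $m$ we have $S_\eta(m)\su z(m)$, and so
$u_{z(m)}(y)\ge1$. Thus $g_z(y)=0$, as claimed.

Now $N_\eta$ is a countable union of compact sets on each of which $f^y$ is
upper semicontinuous, and $f^y$ is zero on the $G_\de$ set $2^\om\se N_\eta$.
Transfer $f$ to the irrationals of $[0,1]$ by binary expansion of $x$, and put
$f_x=0$ for all other reals $x$. Then, for each $y$, the line is a countable
union of $G_\de$ sets on each of which $f^y$ is upper semicontinuous. So
preimages of open sets under $f^y$ are $G_{\de\sigma}$, and $f^y$ is Baire 2.

Finally, each $f^y$ is zero almost everywhere, whereas $f_x$ is positive almost
everywhere for a nonnull set of $x$. By Fubini's theorem $f$ is not measurable.
\qed

Let $M$ satisfy GCH and let $\Lambda$ be the set of even ordinals below
$\om_2$, limit ordinals included. We define a finite support iteration
$\langle P_\xi,\dot Q_\xi:\xi<\om_2\rangle$, with intermediate models $M_\xi$,
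and sequences $b_\xi\in M_{\xi+1}$ for $\xi\in\Lambda$. Properties (a) and (b)
will be checked along the way. Let $Q_0$ be trivial, and let
$b_0(m)=(\emptyset,\emptyset)$ for all $m$.

If $\xi$ is odd, then $Q_\xi$ consists of a ccc forcing of size at most
$\om_1$, supplied by the usual bookkeeping for Martin's Axiom, followed by
random forcing on $2^\om$. The random real added in this way is called
$x_{\xi+1}$.

If $\xi>0$ is even, then the bookkeeping supplies a real $y_\xi\in M_\xi$. A
condition in $Q_\xi$ is a pair $(t,\eta)$, where $t\in\prod_{m<n}L_m$ for some
$n=|t|$, and $\eta\in\Lambda\cap\xi$. We say that $(t',\eta')$ extends
$(t,\eta)$ if $t\su t'$ and
$$b_\eta(m)\le t'(m)\ \mbox{ for }|t|\le m<|t'|,\qquad
b_\eta(m)\le b_{\eta'}(m)\ \mbox{ for }m\ge|t'|.$$
The weakest condition is $(\emptyset,0)$. Property (a) below $\xi$ has two
consequences.
\begin{description}
\item[(A)] If $\eta\le\zeta\in\Lambda\cap\xi$, then $(t,\eta)$ has extensions
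$(t',\zeta)$ with $|t'|$ arbitrarily large.
\item[(B)] If $b_\eta(m)$ and $b_\zeta(m)$ are comparable for every $m\ge|t|$,
then $(t,\eta)$ and $(t,\zeta)$ are compatible.
\end{description}
For (A), continue $t$ with the values of $b_\eta$ for long enough. For (B),
continue $t$ with the larger of $b_\eta(m)$ and $b_\zeta(m)$ for long enough,
and use $\max(\eta,\zeta)$ as the second coordinate.

Let $a_\xi\in\prod_mL_m$ be the union of the first coordinates in the generic
filter. Thus $(t,\eta)$ forces $b_\eta(m)\le a_\xi(m)$ for $m\ge|t|$. Write
$a_\xi(m)=(T(m),S(m))$ and $z_\xi=\langle S(m):m\in\om\rangle$. Define $b_\xi$ by
$$T_\xi(m)=\begin{cases}T(m)\cup\{[x_\xi,z_\xi]_m\}&\mbox{if $\xi$ is a successor,}\\
T(m)&\mbox{if $\xi$ is a limit,}\end{cases}
\qquad S_\xi(m)=S(m)\cup\{(c,q)\}.$$
Here $(c,q)$ is the first pair, in a fixed enumeration, for which
$S_\xi(m)\in{\cal S}_m$ and $cK(y_\xi-q)\ge1$. Such a pair exists: take $c$
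small and then $q$ close to $y_\xi$. Observe that
\begin{description}
\item[(C)] $a_\xi(m)\le b_\xi(m)$ for every $m$, and $b_\xi\res n$ is determined
by $a_\xi\res n$ and objects in $M_\xi$.
\end{description}

Property (a) for $\xi$ follows from (A) and (C). To check (b), let $(t,\eta)$
and $k$ be given. In $M_{\eta+1}$ choose $m_j\ge j$ such that $T_\eta(m_j)$ is
$j$-thin. If $\xi$ is a successor, then $x_\xi$ is random over $M_{\eta+1}$. So
by the Borel--Cantelli lemma, for all large $j$ no member of $T_\eta(m_j)$ has
first coordinate $x_\xi\res m_j$. In either case take $j>k$ large, and continue
$t$ with the values of $b_\eta$ up to and including $m_j$. The resulting
condition forces that $T_\xi(m_j)$ is $k$-thin, since
$2^{m_j-j}+1\le2^{m_j-k}$.

\begin{lemma}\label{ccc}
Every $P_\de$, $\de\le\om_2$, satisfies the countable chain condition.
\end{lemma}

\pf We use induction. Limit steps and odd coordinates present no difficulty.
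If $\de>0$ is even and of cofinality at most $\om$, then $Q_\de$ has a
countable dense subset by (A). It remains to show that $P_{\de+1}$ is ccc when
$P_\de$ is ccc and $\de$ has cofinality $\om_1$.

Fix a continuous increasing sequence $\langle\de_i:i<\om_1\rangle$ of even
ordinals with limit $\de$. Suppose that a condition $p_i\in P_{\de+1}$ is given
for each countable limit ordinal $i$. By extending $p_i$, we arrange that there
are $d\ge1$, even ordinals
$$\de=\xi_0>\xi_1>\dots>\xi_d\ge\de_i>\xi_{d+1},\qquad
\xi_{d+1}\in\{\de_h:h<i\},$$
and finite sequences $t_0,\dots,t_d$ and $s_1,\dots,s_d$ in $M$ such that
\begin{enumerate}
\item $p_i\res\xi_l$ forces $p_i(\xi_l)=(t_l,\xi_{l+1})$, for $l\le d$;
\item the lengths $n_l=|t_l|$ satisfy $n_0\le n_1\le\dots\le n_d$;
\item $p_i$ forces $b_{\xi_l}\res n_l=s_l$, for $1\le l\le d$.
\end{enumerate}
To do so, work downwards from $\xi_0$. At $\xi_l$, first extend $p_i\res\xi_l$
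to decide $p_i(\xi_l)$. Next use (A) to lengthen its first coordinate and to
raise its second coordinate as required. The latter is made at least $\de_i$
if $l=0$; if $l>0$ and it is below $\de_i$, it is raised to some $\de_h$ with
$h<i$. Then extend $p_i\res\xi_l$ again to decide the new first coordinate
and, using (C), the sequence $s_l$. Later steps change only smaller
coordinates. The process stops because the ordinals decrease.

By the pressing down lemma and counting, there are $\ga<\de$ and an uncountable
set $J$ of indices with the following properties. The objects $d$, $t_0$, $n_l$,
$s_l$ and the ordinal $\xi_{d+1}$ are the same for all $i\in J$. For $i\in J$
we have $\ga<\de_i$, and the part of the support of $p_i$ below $\de_i$ is
contained in $\ga$. For $i<j$ in $J$, the support of $p_i\res\de$ and the
ordinal $\xi_1$ attached to $i$ lie below $\de_j$.

Since $P_\ga$ is ccc, there are $i<j$ in $J$ such that $p_i\res\ga$ and
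$p_j\res\ga$ have a common extension in $P_\ga$. Follow it by $p_i$ on
$[\de_i,\de_j)$ and by $p_j$ on $[\de_j,\de)$. This gives a common extension
$p\in P_\de$ of $p_i\res\de$ and $p_j\res\de$.

From now on $\xi_l$ denotes the ordinals attached to $i$, while $\zeta_l$ and
$t_l$ denote the ordinals and sequences attached to $j$. Thus $\xi_1<\zeta_d$
and $\xi_{d+1}=\zeta_{d+1}$. By item 1 and (C), $p$ forces
$b_{\xi_{l+1}}(m)\le b_{\xi_l}(m)$ for $1\le l\le d$ and $m\ge n_l$. By item 2
it therefore forces
\begin{equation}\label{below}
b_{\xi_l}(m)\le b_{\xi_1}(m)\qquad(1\le l\le d+1,\ m\ge n_{l-1}).
\end{equation}

We strengthen $p$ at the coordinates $\zeta_d,\dots,\zeta_1$ in turn, so that
it forces, for $l=d+1,d,\dots,1$,
$$(*)_l\qquad b_{\zeta_l}(m)\mbox{ and }b_{\xi_1}(m)
\mbox{ are comparable for all }m\ge n_{l-1}.$$
Statement $(*)_{d+1}$ follows from (\ref{below}). Suppose that $1\le l\le d$
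and $p$ forces $(*)_{l+1}$. This is an absolute statement about objects in
$M_{\zeta_l}$, so it is already forced by $p\res\zeta_l$. By (B),
$p\res\zeta_l$ forces that $p(\zeta_l)=(t_l,\zeta_{l+1})$ is compatible with
$(t_l,\xi_1)$. Replace $p(\zeta_l)$ by a name for a common extension of the
two. Now $p$ forces
$$b_{\xi_1}(m)\le a_{\zeta_l}(m)\le b_{\zeta_l}(m)\qquad(m\ge n_l).$$
By item 3 and (\ref{below}) it also forces
$$b_{\zeta_l}(m)=s_l(m)=b_{\xi_l}(m)\le b_{\xi_1}(m)\qquad(n_{l-1}\le m<n_l).$$
Together these give $(*)_l$.

At the end $p$ forces $(*)_1$. By (B) it forces that $(t_0,\xi_1)$ and
$(t_0,\zeta_1)$ are compatible in $Q_\de$. Hence $p_i$ and $p_j$ are compatible.
\qed

All the iterands are forced to be ccc and of size at most $\om_1$. So the usual
bookkeeping can be carried out. In $M_{\om_2}$ we get Martin's Axiom and
$2^\om=\om_2$, and every real is $y_\xi$ for some even $\xi>0$. This last fact
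gives (c). For successor $\xi\in\Lambda$ we have $[x_\xi,z_\xi]_m\in T_\xi(m)$
for every $m$, so $x_\xi\in N$. Every Borel null set is coded in some $M_\be$
with $\be<\om_2$, and it misses $x_\xi$ whenever $\xi>\be+1$. This gives (d).
Lemma \ref{chain} now completes the proof of Theorem \ref{t3}.
\qed

\bigskip
{\bf Remarks.} Statement (ii) for $\al=2$ already implies that $\om_1$ null
sets do not cover the line. Indeed, suppose that
$\rr=\bigcup_{\xi<\om_1}C_\xi$ with each $C_\xi$ null, and enumerate a
non-Borel set of size $\om_1$ as $A=\{a_\xi:\xi<\om_1\}$ without repetition.
As in \cite{lm}, choose approximately continuous functions
$g_\xi:\rr\to[0,1]$ which are positive almost everywhere and vanish on
$\bigcup_{\eta\le\xi}C_\eta$. Put $f(a_\xi,y)=g_\xi(y)$, and put $f_x=0$ for
$x\notin A$. Each $f^y$ vanishes outside a countable set, and so is Baire 2.
But $f$ is not Borel, because $A=\{x:\int_0^1f_x>0\}$.

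By Theorem \ref{t3} this necessary condition is not sufficient. In the models
of both Theorem \ref{t2} and Theorem \ref{t3}, the continuum is $\om_2$, every
set of size $\om_1$ is null, and $\om_1$ null sets do not cover the line. Yet
(i) and (ii) hold in the first model and fail in the second. We do not know
whether (i) and (ii) are consistent with Martin's Axiom.

\bigskip

\end{document}
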